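# The Wilson Loop $q\bar q$ Interaction to All Orders in the Quark Velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the straight-line approximation from the Wilson loop treatment of the $q\bar q$ system. We obtain the confining potential through order $v^4$, the linear, spin–orbit and Lüscher terms to all orders in the velocities, and a covariant Bethe–Salpeter kernel. The confining kernel is the scalar one multiplied by $\sinh\chi/\chi$, where $\chi$ is the relative rapidity.

---

Brambilla and Prosperi [1] derived a semirelativistic potential, the relativistic flux tube model and a confining Bethe–Salpeter kernel from one evaluation of the Wilson loop $W$. In each case they replaced the minimal surface by the surface swept by equal-time straight segments, which is not a Lorentz invariant prescription. Here we take up the same three problems with the true minimal surface and its Gaussian fluctuations.

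The replacement is harmless at order $v^2$ [2]. The later potentials from effective field theory [3], effective string theory [4] and the lattice [5] stop at order $1/m^2$. The relativistic wave equations of [6] keep a straight string. Its bending was estimated in [7], and its fluctuations were computed for rigid rotation in [8]. The helicoid, which is our main tool, has been used for high-energy scattering [9,10]. As far as we know, the potential has not been extracted from it.

We start from

$$i\ln W=\sigma S_{\min}+\Gamma_1=\int dt\,U ,\tag{1}$$

where $\Gamma_1$ comes from the Gaussian fluctuations of the Nambu–Goto string [11]. The one-gluon term is already covariant and is left out. The quark Lagrangian is $-\sum_j m_j(1-\dot{\mathbf z}_j^2)^{1/2}-U$.

As in any potential description, the string stays in its ground state, so $U$ is an expansion in time derivatives of the world lines. All series are meant order by order. For $S_{\min}$ the expansion is constructed in Section 1. For $\Gamma_1$ we take the usual adiabatic expansion, whose coefficients scale as $1/r$ and contain at most one logarithm.

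Spin is treated to first order. As in [1], field strengths on the loop are replaced by area derivatives. The area derivative of $S_{\min}$ is the tangent bivector of the surface, which is purely electric in the quark rest frame. Only the Thomas precession then survives [12]:

$$H_S=\sum_j\frac{\mathbf S_j\cdot(\dot{\mathbf k}_j\times\mathbf k_j)}{m_j(k_j^0+m_j)} ,\tag{2}$$

where $k_j$ is the kinetic four-momentum.

In the center-of-mass frame we put $\mathbf p_1=-\mathbf p_2=\mathbf p$, $\mathbf r=\mathbf z_1-\mathbf z_2=r\mathbf n$, $\mathbf L=\mathbf r\times\mathbf p$ and

$$E_j=\sqrt{m_j^2+p^2},\qquad v_j=\frac p{E_j}=\tanh\eta_j,\qquad u=v_1+v_2,\qquad \chi=\eta_1+\eta_2 .\tag{3}$$

Our main result is that, up to a canonical transformation,

$$\boxed{\,H=E_1+E_2+\frac u\chi\left[\sigma r-\frac{\pi}{12r}\Big(1+\frac{5\chi^2}{\pi^2}\Big)-\frac\sigma r\sum_j\frac{\mathbf L\cdot\mathbf S_j}{m_j(E_j+m_j)}\right].}\tag{4}$$

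Each of the three terms is exact in the velocities. The omitted terms are smaller by powers of $\sigma r/m$ or of $1/(\sqrt\sigma\,r)$, up to logarithms. They include the $1/m$ potential of [4] and the operator ordering terms. Of the omitted terms we compute only the classical ones, through order $v^4$.

## 1. Semirelativistic potential

We count $\sigma r\sim mv^2$, and in this section we drop $\Gamma_1$. Write the surface as

$$\mathbf X(t,s)=\mathbf z_2+s\,\mathbf r+\boldsymbol\xi(t,s),\qquad 0\le s\le1,$$

with $\boldsymbol\xi\perp\mathbf n$ and $\boldsymbol\xi=0$ at $s=0,1$. A prime denotes $\partial_s$. The area element is

$$\mathcal A=|\mathbf X'|\left[1-\dot{\mathbf X}^2+\frac{(\dot{\mathbf X}\cdot\mathbf X')^2}{\mathbf X'^2}\right]^{1/2}.\tag{5}$$

Without time derivatives this is $(r^2+\boldsymbol\xi'^2)^{1/2}$. The stationarity condition therefore equates $\boldsymbol\xi''$ to terms that are cubic in $\boldsymbol\xi$ or contain at least two time derivatives. It has a unique solution order by order, with $\boldsymbol\xi=O(v^2)$. At each order $U/\sigma r$ is a polynomial in $\mathbf n,\dot{\mathbf z}_j,r\ddot{\mathbf z}_j,\dots$

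Let $\mathbf w=s\dot{\mathbf z}_1+(1-s)\dot{\mathbf z}_2$ and $w_n=\mathbf n\cdot\mathbf w$, and let T denote the part transverse to $\mathbf n$. Expanding (5) gives

$$\mathcal A=r\sqrt{1-\mathbf w_{\rm T}^2}+\frac{\boldsymbol\xi'^2}{2r}-r\,\mathbf w_{\rm T}\cdot\dot{\boldsymbol\xi}+w_n\,\mathbf w_{\rm T}\cdot\boldsymbol\xi'+O(v^6).$$

We integrate the last two terms by parts, using $r\dot{\mathbf n}=\dot{\mathbf r}_{\rm T}$ and $\mathbf w'=\dot{\mathbf r}$. They become $\boldsymbol\xi\cdot\mathbf f$, with

$$\mathbf f=s\,\mathbf f_1+(1-s)\mathbf f_2,\qquad \mathbf f_j=r\,\ddot{\mathbf z}_{j\rm T}-2(\mathbf n\cdot\dot{\mathbf z}_j)\,\dot{\mathbf r}_{\rm T}.$$

Thus $\boldsymbol\xi''=r\mathbf f$, and

$$\boldsymbol\xi=\frac r6\Big\{(s^3-s)\,\mathbf f_1+\big[(1-s)^3-(1-s)\big]\mathbf f_2\Big\}.$$

The $\boldsymbol\xi$-dependent terms add up to $\frac12\int ds\,\boldsymbol\xi\cdot\mathbf f$. For arbitrary world lines we obtain

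$$U=\sigma r\int_0^1ds\,\sqrt{1-\mathbf w_{\rm T}^2}-\frac{\sigma r}{360}\left(4\mathbf f_1^2+7\,\mathbf f_1\cdot\mathbf f_2+4\mathbf f_2^2\right)+O(v^6).\tag{6}$$

The first term is the flux tube model of [1], and the second is the effect of bending.

The lowest-order equations of motion give $\ddot{\mathbf z}_{j\rm T}=0$. Terms containing $\ddot{\mathbf z}_{j\rm T}$ can therefore be removed by an $O(v^4)$ shift of the positions [13]. Let $\mu$ be the reduced mass, $\nu=\mu/(m_1+m_2)$ and $p_r=\mathbf n\cdot\mathbf p$. The bending term becomes

$$\delta U=-\frac{4-15\nu}{90}\,\frac{\sigma L^2p_r^2}{\mu^4r}.\tag{7}$$

Since $\nu\le1/4$, this is negative for every mass ratio. With one end fixed the coefficient is $2/45$. The prescription of [7], which adds the mechanical momentum of the bent string to that of the quark, gives $1/12$ instead. Section 2 confirms (7) independently.

To this order the Legendre transform is

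$$H=E_1+E_2+U+\sum_j\frac1{2m_j}\Big(\frac{\partial U}{\partial\dot{\mathbf z}_j}\Big)^2,$$

evaluated at $\dot{\mathbf z}_j=\mathbf p_j/E_j$. Then $\mathbf w_{\rm T}^2=w^2L^2/(p^2r^2)$, with $w$ uniformly distributed on $[-v_2,v_1]$. The averages over $w$ are

$$\langle w^2\rangle=\frac{1-3\nu}{3}\frac{p^2}{\mu^2}-\frac{2-9\nu+6\nu^2}{6}\frac{p^4}{\mu^4}+\dots,\qquad \langle w^4\rangle=\frac{1-5\nu+5\nu^2}{5}\frac{p^4}{\mu^4}+\dots$$

The kinetic momenta $\mathbf k_j=\mathbf p_j+\partial U/\partial\dot{\mathbf z}_j$ are

$$\mathbf k_{1,2}=\pm(\mathbf p-\sigma\beta_{1,2}\,\mathbf L\times\mathbf n),\qquad \beta_j=\frac1{2m_j}-\frac1{6\mu},\tag{8}$$

and $\sum_j\beta_j^2/2m_j=(4-15\nu)/72\mu^3$. With $\kappa=(1-3\nu)/6\mu^2$, the spin-independent potential through order $v^4$ is

$$V=\sigma r-\frac{\kappa\sigma L^2}{r}+\frac{\sigma L^2}{\mu^4}\left[\frac{2-9\nu+6\nu^2}{12}\frac{p^2}{r}-\frac{1-5\nu+5\nu^2}{40}\frac{L^2}{r^3}+(4-15\nu)\Big(\frac{\mu\sigma}{72}-\frac{p_r^2}{90\,r}\Big)\right].\tag{9}$$

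Its first two terms are those of [1,2].

For the spin–orbit term we insert (8) in (2). Hamilton's equations give, to the accuracy needed,

$$\dot{\mathbf p}\times\mathbf p=-\sigma\mathbf L\Big(\frac{1-2\kappa p^2}{r}+\frac{\kappa L^2}{r^3}\Big),\qquad \frac d{dt}(\mathbf L\times\mathbf n)=-\frac{L^2}{\mu r^2}\,\mathbf n .$$

Hence, through the first relativistic correction,

$$V_{LS}=-\sum_j\frac{\sigma\,\mathbf L\cdot\mathbf S_j}{m_j(E_j+m_j)}\left[\frac{1-2\kappa p^2}{r}+\Big(\kappa-\frac{\beta_j}{\mu}\Big)\frac{L^2}{r^3}-\sigma\beta_j\right].\tag{10}$$

As a check, take circular orbits with one end fixed and $m=\sigma=1$. Equation (9) gives the energy

$$1+\tfrac32L^{2/3}-\tfrac7{24}L^{4/3}+\tfrac{401}{2160}L^2 ,$$

which is the expansion of the exact energy of the rotating string. On the same orbits (10) reproduces the Thomas frequency through relative order $v^2$.

## 2. Relativistic flux tube model

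We now keep all orders in the velocities and work to first order in the interaction. The Hamiltonian will be fixed by matching a scattering phase, as is done in the gravitational two-body problem [14]. For a confining force the phase diverges, but its logarithmic dependence on the impact parameter is well defined and is all that we need.

**Reduction to standard form.** Terms of $U$ that contain accelerations vanish on free motions, so a shift of the positions moves them to second order [13]. Therefore $H=H_0+U$, where $H_0=E_1+E_2$ and $U$ is evaluated on straight world lines. We include (2) in $U$, with $\dot{\mathbf k}_j$ replaced by the force exerted by the string.

By rotational and time reversal invariance, $U$ is a sum of terms $L^{2l}r^{\alpha-2l}$, $l\ge0$, multiplied by power series in $p^2$. The area gives $\alpha=1$. The spin term gives $\alpha=-1$ with a factor $\mathbf L\cdot\mathbf S_j$. The fluctuations give $\alpha=-1$, possibly with a factor $\ln r$.

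A first-order canonical transformation adds a Poisson bracket with $H_0$. For any $\alpha$,

$$\{(\mathbf r\cdot\mathbf p)\,r^\alpha,H_0\}=\frac up\left[(\alpha+1)\,p^2r^\alpha-\alpha L^2r^{\alpha-2}\right].\tag{11}$$

The factor $u/p=1/E_1+1/E_2$ is an invertible power series in $p^2$, and $p^2$, $\mathbf L$, $\mathbf S_j$ commute with $H_0$. For odd $\alpha$ we may thus trade $L^2r^{\alpha-2}$ for $(1+1/\alpha)\,p^2r^\alpha$. The generator is polynomial in $\mathbf p$ at each order in $1/m$. The derivative of (11) with respect to $\alpha$ does the same for the logarithmic terms. After repeated use of these steps,

$$U=A\,r+\frac{C+\tilde C\ln r}{r}+\sum_jB_j\frac{\mathbf L\cdot\mathbf S_j}{r},\tag{12}$$

where the coefficients depend only on $p^2$.

On a straight line $r^2=b^2+u^2t^2$, with $b=L/p$. We integrate over $|t|<T$, and write $\doteq$ for equality up to terms that are power series in $b^2$ at fixed $T$. A bracket with $H_0$ is a total derivative and gives only terms of this kind. So does a change in the way the surface is closed at its ends. On the other hand,

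$$\int r\,dt\doteq-\frac{b^2}{u}\ln b,\qquad \int\frac{dt}{r}\doteq-\frac2u\ln b ,\tag{13}$$

while $\int dt\,(\ln r)/r$ contains $-(\ln b)^2/u$. The logarithms of $b$ in the Wilson loop for two straight lines therefore determine all the coefficients in (12).

**The area.** Take coordinates along time, $\mathbf p$ and the impact parameter. The two world lines are the edges of the helicoid

$$X^\mu=\Big(\tau\cosh y,\ \tau\sinh y,\ \frac{b\,y}{\chi}\Big),\qquad-\eta_2\le y\le\eta_1 .\tag{14}$$

With $\tau=(b/\chi)\sinh x$, the induced metric is $(b/\chi)^2\cosh^2x\,(dx^2-dy^2)$ and $(\partial_x^2-\partial_y^2)X^\mu=0$. The surface is therefore timelike and stationary.

At time $t$ its coordinate along $\mathbf p$ is $(ut)\tanh y/u$. At fixed $ut$ and $b$, with $y=\chi s-\eta_2$, this is a power series in $p^2$ that starts from the straight segment. By uniqueness, (14) is the sum of the expansion of Section 1.

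Its area is

$$S_{\min}=\int d\tau\sqrt{b^2+\chi^2\tau^2}\doteq-\frac{b^2}{\chi}\ln b .$$

Comparison with (13) gives

$$A=\sigma h,\qquad h=\frac u\chi=\Big\langle\frac1{1-w^2}\Big\rangle^{-1}.\tag{15}$$

The straight-line surface has instead

$$\int dt\,\Big\langle\sqrt{u^2t^2+b^2(1-w^2)}\Big\rangle\doteq-\frac{b^2}u\,h_0\ln b,\qquad h_0=\langle1-w^2\rangle .\tag{16}$$

The flux tube model thus takes the arithmetic mean of $1-w^2$ where the area law requires the harmonic mean. In particular $h<h_0$ for every $p\ne0$. At large momentum $h_0\to2/3$, whereas $h$ vanishes as $1/\ln p$. The difference cannot be transformed away, since $h$ is the coefficient of the $L\ln L$ term in the deflection angle.

At small momentum,

$$h_0-h=\langle w^4\rangle-\langle w^2\rangle^2+\dots=\frac{4-15\nu}{45}\frac{p^4}{\mu^4}+\dots\tag{17}$$

By (11), $L^2p_r^2/r=L^2p^2/r-L^4/r^3$ is equivalent to $2p^4r$. So (17) agrees with (7), which was found by a different calculation.

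**The spin.** Variation of the area gives the four-force $\sigma N^\mu$ on each quark, where $N^\mu$ is the inward unit normal to the edge within the surface. On (14) its component along the impact parameter is $\mp b/\rho$, with $\rho=(b^2+\chi^2\tau^2)^{1/2}$. Only this component contributes to (2), and for both quarks

$$\int dt\,\dot{\mathbf k}_j\times\mathbf k_j=-\sigma\mathbf L\int\frac{d\tau}{\rho}\doteq\frac{2\sigma}{\chi}\,\mathbf L\ln b .$$

Hence

$$B_j=-\frac{\sigma h}{m_j(E_j+m_j)} .\tag{18}$$

Since $h=1-2\kappa p^2+\dots$, this agrees with (10) at first order in $\sigma$.

**The fluctuations.** We work in $D$ Euclidean dimensions, with the two lines at an angle $\theta<\pi$. The helicoid cut at $|\tau|=T$ has the metric $e^{2\phi}(dx^2+dy^2)$, where

$$e^\phi=\frac b\theta\cosh x,\qquad 0\le y\le\theta,\qquad|x|\le x_0=\operatorname{arsinh}\frac{\theta T}b .$$

The Gaussian integral gives [11]

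$$Z=\det(-\Delta)^{-(D-3)/2}\,\det(-\Delta+2K)^{-1/2},$$

with Dirichlet conditions and with $K=-e^{-2\phi}\operatorname{sech}^2x$ the Gauss curvature. The second factor belongs to the normal direction that lies in the three-space of the helicoid.

The counterterms are the area, the perimeter, the Euler number and the integrated geodesic curvature. The first two renormalize $\sigma$ and $m_j$. The third is a constant, and the fourth vanishes on the straight edges. We may therefore use zeta-function regularization.

Both operators have the form $P_\phi=e^{-2\phi}(-\partial^2+M)$, with $M=0$ or $M=-2\operatorname{sech}^2x$. The integrated conformal anomaly [15] gives

$$-\tfrac12\ln\frac{\det P_\phi}{\det P_0}=\frac1{24\pi}\int(\partial\phi)^2-\frac1{4\pi}\int\phi M+\text{boundary terms}.\tag{19}$$

The boundary terms are constant multiples of $\oint\partial_n\phi$ and of the values of $\phi$ at the corners. Here $\partial_n\phi$ vanishes on the quark lines and equals $\tanh x_0$ on the cuts. At the corners $e^{2\phi}=T^2+b^2/\theta^2$. All these terms are regular in $b^2$.

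We now take $T$ large, so that $x_0=-\ln b+\ln2\theta T+o(1)$. Three contributions depend on $b$.

1. Each field has the Casimir term of a long flat rectangle, $\pi x_0/12\theta$. The potential $M$ does not change it. Indeed, for each $k=n\pi/\theta>1$ the equation $(-\partial_x^2+k^2+M)\psi=0$ has the solutions $e^{\pm kx}(k\mp\tanh x)$. The ratio of the determinants with and without $M$ then tends to $(k-1)/(k+1)$, which is independent of $x_0$.

2. For each field, the first integral in (19) equals $\theta(x_0-\tanh x_0)/12\pi$.

3. For one field, the second term of (19) equals $\frac\theta{2\pi}\int dx\,\phi\operatorname{sech}^2x$. This is $(\theta/\pi)\ln b$ plus a $b$-independent limit.

Their sum is

$$\ln Z\doteq-\left[\frac{D-2}{12}\Big(\frac\pi\theta+\frac\theta\pi\Big)-\frac\theta\pi\right]\ln b .\tag{20}$$

There is no $(\ln b)^2$, so $\tilde C=0$. In Euclidean time $\int U\,dt=-\ln Z$. We compare with (13) and continue the velocities, which sends $\theta^2\to-\chi^2$. This gives

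$$C=-\pi h\,c(\chi),\qquad c(\chi)=\frac1{24}\left[D-2+(14-D)\frac{\chi^2}{\pi^2}\right].\tag{21}$$

For $D=4$, equations (12), (15), (18) and (21) prove (4).

At $\chi=0$ we recover the static Lüscher term. The velocity dependence can be checked at $D=26$, where the string between two moving point sources is exactly soluble. Our spin-independent phase is

$$\int U\,dt\doteq-\frac{\sigma b^2-2\pi c}{\chi}\,\ln b,\qquad \frac{\sigma b^2}{2\pi}-c\,\Big|_{D=26}=\frac{\sigma b^2}{2\pi}-1+\frac{\chi^2}{2\pi^2}.$$

The last expression is exactly the real part of $L_0$ for the lowest bosonic open string between moving D-particles (Eq. (10) of [16], with the standard intercept $-1$). The flat determinant used in [10] corresponds to contribution 1 alone. The other two are needed for this agreement.

The reduction to (12) removes terms such as $L^2\ln r/r^3$ with a logarithmic generator, and at the next order this changes the $1/m$ potential. That potential must be transformed in the same way before it is added to (4).

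**The corrected flux tube.** The classical spin-independent results can be combined in one formula. Let $H_{\rm FT}$ be the Hamiltonian that follows from the first term of (6). Then

$$H=H_{\rm FT}-\frac\sigma2\,(h_0-h)\,\frac{L^2p_r^2}{p^4\,r}.\tag{22}$$

By (11), (15) and (16), this is correct to all orders in the velocities at first order in $\sigma$. By (7) and (17), it is correct through order $v^4$ including the $\sigma^2$ term. The added term and its gradient vanish on radial and on circular orbits, where the straight string is already an exact solution.

## 3. Bethe–Salpeter equation

At first order in the interaction, the on-shell Bethe–Salpeter kernel $I$ is the Born amplitude of the potential. With Dirac spinors normalized by $\bar\psi_j\psi_j=2m_j$ and $\mathbf Q=\mathbf p'-\mathbf p$,

$$\langle\mathbf p'|U|\mathbf p\rangle=\frac{\bar\psi_1'\bar\psi_2'\,I\,\psi_1\psi_2}{4E_1E_2}.$$

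Commutators with $H_0$ vanish on shell, so $I$ is unaffected by the transformations of Section 2.

The Fourier transforms of $r$ and $1/r$ are $-8\pi/Q^4$ and $4\pi/Q^2$, and $E_1E_2\,u=m_1m_2\sinh\chi$. Moreover,

$$\bar\psi(\mathbf p')\psi(\mathbf p)=2m\left[1-\frac{i\,\mathbf S\cdot(\mathbf Q\times\mathbf p)}{m(E+m)}+O(Q^2)\right].$$

A Dirac scalar kernel therefore accompanies a central potential $V$ with the term $-(V'/r)\,\mathbf L\cdot\mathbf S/m(E+m)$. For $V=h\sigma r$ this is precisely (18). So (4) is equivalent to

$$\boxed{\,I=-\frac{\sinh\chi}{\chi}\left[\frac{8\pi\sigma}{Q^4}+\frac{\pi^2+5\chi^2}{3Q^2}\right]1\otimes1,\qquad\cosh\chi=\frac{p_1\cdot p_2}{m_1m_2},}\tag{23}$$

with $Q^2=-(p_1'-p_1)^2$. Corrections of relative order $Q^2/m^2$ are omitted. For the second term only the spin-independent part has been determined, and the matching does not fix the continuation off shell.

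The kernel (23) depends only on invariants. By (16), the straight-line kernel of [1] has $h_0\cosh\eta_1\cosh\eta_2$ in place of $\sinh\chi/\chi$. That factor depends on the mass ratio at fixed $\chi$, through the choice of frame:

| Surface | Factor | Expansion |
|---|---|---|
| straight line, $m_1=m_2$ | $(2+\cosh\chi)/3$ | $1+\chi^2/6+\chi^4/72$ |
| straight line, $m_2\to\infty$ | $(2\cosh\chi+\operatorname{sech}\chi)/3$ | $1+\chi^2/6+7\chi^4/72$ |
| minimal, any masses | $\sinh\chi/\chi$ | $1+\chi^2/6+\chi^4/120$ |

The three agree at order $v^2$ and at no higher order.

Equation (23) also settles the Lorentz structure of the confining kernel implied by the area law. Its spin dependence is that of scalar exchange at every velocity. Its velocity dependence,

$$\frac{\sinh\chi}\chi=\int_0^1da\,\cosh a\chi ,$$

lies between that of scalar exchange ($a=0$) and that of vector exchange ($a=1$). It grows as $\cosh\chi/\ln\cosh\chi$, so it is not a polynomial in $\cosh\chi$. No finite mixture of scalar, vector or higher tensor exchanges with energy-independent couplings can reproduce it.

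## References

1. N. Brambilla and G. M. Prosperi, hep-ph/9505263.
2. A. Barchielli, E. Montaldi and G. M. Prosperi, Nucl. Phys. B296 (1988) 625; N. Brambilla and A. Vairo, Phys. Rev. D55 (1997) 3974.
3. A. Pineda and A. Vairo, hep-ph/0009145.
4. G. Perez-Nadal and J. Soto, arXiv:0811.2762; N. Brambilla, M. Groher, H. E. Martinez and A. Vairo, arXiv:1407.7761.
5. M. Eichberg and M. Wagner, arXiv:2611.34836.
6. D. LaCourse and M. G. Olsson, Phys. Rev. D39 (1989) 2751; F. Jugeau and H. Sazdjian, hep-ph/0305021.
7. T. J. Allen, M. G. Olsson and S. Veseli, hep-ph/9903222.
8. M. Baker and R. Steinke, Phys. Rev. D65 (2002) 094042; J. Sonnenschein and D. Weissman, arXiv:1801.00798.
9. M. Rho, S.-J. Sin and I. Zahed, hep-th/9907126; R. A. Janik and R. Peschanski, hep-th/0003059.
10. R. A. Janik, hep-th/0010069.
11. M. Lüscher, K. Symanzik and P. Weisz, Nucl. Phys. B173 (1980) 365.
12. W. Buchmüller, Phys. Lett. B112 (1982) 479; D. Gromes, Z. Phys. C22 (1984) 265.
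13. T. Damour and G. Schäfer, J. Math. Phys. 32 (1991) 127.
14. T. Damour, Phys. Rev. D94 (2016) 104015; C. Cheung, I. Z. Rothstein and M. P. Solon, Phys. Rev. Lett. 121 (2018) 251101.
15. O. Alvarez, Nucl. Phys. B216 (1983) 125; D. V. Vassilevich, Phys. Rep. 388 (2003) 279.
16. C. Bachas, hep-th/9511043.
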